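\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Nearly Tight Submodular Prophet Inequalities for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a matroid constraint, a gambler with a linear objective can earn half of what a prophet earns. We show that this fails for monotone submodular objectives, and we locate the optimal constant to within $5\%$. No online algorithm guarantees more than $\frac{e-2}{e-1}\approx0.418$, even with unlimited computation and a known arrival order. On the other side, we give a polynomial-time algorithm that guarantees $2/5$ for every matroid and every arrival order fixed in advance. The best previous guarantee, due to Qiu and Singla, was $1/5.02$, against a stronger adversary.

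\medskip
Our algorithm has two ingredients. The first is an online contention resolution scheme for arbitrary matroids whose output satisfies Submodular Dominance. The second is a new upper bound on the prophet, which uses the independence of the items. A new bound is necessary: against the concave closure relaxation used in earlier work, no algorithm can guarantee more than $1-e^{-1/2}<2/5$.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

For a set function $f:2^E\to\R$, write $f(A\mid S)\coloneqq f(A\cup S)-f(S)$. The function is \emph{submodular} if $f(a\mid S)\ge f(a\mid T)$ whenever $S\subseteq T$ and $a\notin T$, and \emph{monotone} if these marginal values are non-negative. Two extensions of $f$ to $x\in[0,1]^E$ appear throughout submodular optimization. The \emph{multilinear extension} $F(x)$ is the expectation of $f$ under the product distribution with marginals $x$. The \emph{concave closure} $f^+(x)$ is the largest expectation of $f$ under any distribution with marginals $x$.

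Over matroids, two losses are known exactly. Passing from a linear to a monotone submodular objective costs an efficient offline algorithm a factor $1-1/e$~\cite{CCPV11,NW78}. Passing from offline to Bayesian online selection costs a factor $1/2$ for linear objectives~\cite{KW12}. In this work we ask what happens when the two are combined.

\subsection{Submodular Prophet Inequalities}

The \emph{Submodular Prophet Inequality} (SPI) problem is due to Rubinstein and Singla~\cite{RS17}. We are given a matroid $\calM$ on a set $U$ of $n$ \emph{items}, and a set $E$ of $m$ \emph{elements} partitioned into sets $E_i$, $i\in U$. Independently of the other items, item $i$ realizes element $a\in E_i$ with known probability $p_a>0$, and realizes nothing with the remaining probability.\footnote{Equivalently, it realizes a dummy element whose marginal value is always zero.} The items arrive one at a time. We see the realization of each and must immediately accept or reject it, keeping the accepted items independent in $\calM$. We earn $f(T)$, where $T$ is the set of accepted elements and $f:2^E\to\R_{\ge0}$ is a known submodular function. The \emph{prophet} chooses the best feasible set after seeing all realizations, and $\OPT$ is its expected value. An \emph{$\alpha$ SPI} is an online algorithm with $\E[f(T)]\ge\alpha\cdot\OPT$.

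Unless we say otherwise, the arrival order is arbitrary and unknown to the algorithm, but fixed in advance. \emph{Efficient} means expected polynomial time with value and independence oracles, where arithmetic operations have unit cost.

Rubinstein and Singla obtained the first constant SPI. Chekuri and Livanos~\cite{CL21} raised the constant to $1/7.39$ for monotone objectives, and Qiu and Singla~\cite{QS22} raised it to $1/5.02$. To our knowledge, the only upper bound for monotone objectives was the $1/2$ inherited from a single item. This left open the possibility that submodularity costs nothing at all. Our two main results rule this out and close most of the gap.

\begin{theorem}[Submodular Prophet Inequalities]\label{thm:alg}
For every matroid:
\begin{itemize}
\item There is an efficient $2/5$ SPI for monotone non-negative submodular functions.
\item For fixed $\eps>0$, there is an efficient $\frac{1}{2\sqrt e}-\eps$ SPI for general non-negative submodular functions.
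\end{itemize}
\end{theorem}

\begin{theorem}[Upper Bound]\label{thm:hard}
For every $\eps>0$, there is an instance with a partition matroid, a monotone submodular function, and a known arrival order on which every online algorithm earns at most $\big(\frac{e-2}{e-1}+\eps\big)\cdot\OPT$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
Objective & \multicolumn{2}{c|}{Efficient algorithm} & \multicolumn{2}{c|}{Upper bound (unlimited computation)}\\ \cline{2-5}
 & Prior~\cite{QS22} & This paper & \quad Prior\quad\ & This paper\\ \hline\hline
Monotone & $0.199$ & $0.4$ & $0.5$ & $0.4181$\\ \hline
General & $0.049$ & $0.303$ & $0.5$ & $0.4181$\\ \hline
\end{tabular}
\caption{Submodular Prophet Inequalities over matroids.}
\end{table}

The algorithms of~\cite{CL21,QS22} also work against an \emph{almighty} adversary, who picks the order after seeing all realizations and all random choices of the algorithm. We do not prove this for our algorithms. Theorem~\ref{thm:hard} applies to every adversary. For linear objectives, by contrast, $1/2$ is now known even against the almighty one~\cite{KP26,ABHM26b}.

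\subsection{Online Rounding and Submodular Dominance}

We use two notions from Qiu and Singla~\cite{QS22}.

\begin{definition}
A random set $S\subseteq U$ with marginals $x$ satisfies \emph{Submodular Dominance} if $\E[f(S)]\ge F(x)$ for every submodular $f:2^U\to\R$. It satisfies \emph{Weak Negative Regression} (WNR) if $\E[h(S\setminus i)\mid i\in S]\le\E[h(S\setminus i)]$ for every monotone $h$ and every $i$ with $x_i>0$.
\end{definition}

\begin{proposition}[\cite{QS22}]\label{prop:QS}
Every WNR random set satisfies Submodular Dominance.
\end{proposition}

Let $\calP$ be the convex hull of the independent sets of $\calM$. Suppose that each item $i$ is \emph{active} independently with probability $q_i$. An \emph{online contention resolution scheme} (OCRS)~\cite{FSZ16} learns whether each item is active when it arrives, and accepts an independent set of active items. Qiu and Singla apply Submodular Dominance to the input of an OCRS. We obtain it for the output.

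\begin{theorem}[Contention Resolution]\label{thm:ocrs}
Let $b>0$, $\eps\in(0,1)$, and $q\in b\cdot\calP\cap[0,1]^U$. There is an OCRS whose accepted set, for every fixed arrival order, is WNR with marginals $\frac{1-\eps}{1+b}\cdot q$. For every $\eta>0$, it can be implemented in expected time $\mathrm{poly}(n,1/\eps,\log(1/\eta))$ with an output that is always feasible and is within total variation distance $\eta$ of this distribution.
\end{theorem}

For $b=1$, the factor $1/2$ is optimal already in rank one. It was first reached for all matroids by Lee and Singla~\cite{LS18}, whose guarantee concerns marginals only. Closest to our scheme is the work of Aminian, Niazadeh, and Nuti~\cite{ANN26}. They introduced \emph{stationary} schemes, which start from a simulated outcome and replace it item by item with the real one. They obtained the factor $\frac1{1+b}$ for weakly Rayleigh matroids by thinning a negatively dependent distribution. We borrow both ideas. To handle every matroid, we take the simulated outcome from an \emph{order-independent queue} of Berezner, Kriel, and Krzesinski~\cite{BKK95}.

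\subsection{Techniques}

\textbf{Beyond the Concave Closure.}
The marginals of the prophet's set lie in the polymatroid
\[
\calQ\quad\coloneqq\quad\big\{x\in\R^E\;:\;0\le x\le p,\;\;(x(E_i))_{i\in U}\in\calP\big\}\enspace.
\]
The analyses in~\cite{RS17,CL21,QS22} compare the algorithm with $\OPT^+\coloneqq\max_{x\in\calQ}f^+(x)\ge\OPT$. No such analysis can prove the first part of Theorem~\ref{thm:alg}, because $1-e^{-1/2}<0.394$.

\begin{proposition}\label{prop:exante}
For every $\eps>0$, there is an instance with a partition matroid and a monotone submodular function on which every online algorithm earns at most $(1-e^{-1/2}+\eps)\cdot\OPT^+$.
\end{proposition}

The concave closure lets the prophet correlate its elements at will. But the prophet creates correlations only by choosing among realized elements. An element that it takes almost whenever it appears involves little choice. We call such elements \emph{scarce}, and we charge them to a single sample of the realizations. Only the remaining elements are charged to a sum of marginal values. This gives a system of differential inequalities, from which we derive the constant $2/5$.

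\medskip\noindent
\textbf{The Upper Bound.}
Our instance has many copies of the classical hard example for one item: an early option followed by a long shot. The early options form groups, and an online algorithm cannot complete a group. A construction of this kind gives the bound $1-1/e$ for the submodular secretary problem in the work of Abdi, Banihashem, Hajiaghayi, and Mittal~\cite{ABHM26a}, who credit it to Udwani and Wajc. The new feature is a submodular function in which the algorithm's early choices also destroy the value of the long shots, while the prophet's do not.

\section{Queues over Matroids}\label{sec:queue}

We may delete loops, so assume that $\calM$ has none. Fix $\eps\in(0,1)$ and a positive vector $z\in(1-\eps)\calP$.

\begin{definition}
A \emph{queue} is a finite word $\omega=(c_1,\dots,c_{|\omega|})$ over $U$, with repetitions allowed. Let $r_j$ be the rank of $\{c_1,\dots,c_j\}$, with $r_0=0$. Position $j$ is \emph{served} if $r_j>r_{j-1}$. The letters in served positions are distinct and form an independent set $B(\omega)$. The \emph{weight} of $\omega$ is $W(\omega)\coloneqq\prod_{j=1}^{|\omega|}z_{c_j}/r_j$.
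\end{definition}

These are the stationary weights of the order-independent queue whose total service rate is the rank function. Lemma~\ref{lem:insert} below is the partial balance property of that queue~\cite{BKK95,GR20}, written in matroid terms. We prove everything that we use.

\begin{claim}\label{claim:length}
$\sum_\omega W(\omega)(1+\eps/2)^{|\omega|}\le e^{2n/\eps}$.
\end{claim}

\begin{proof}
The left side is the total weight for the vector $(1+\eps/2)z\in(1-\eps/2)\calP$. Cut a word before each served position, and sum over the $j$th piece with the earlier pieces fixed. Its first letter contributes at most $n/j$. Each further letter lies in a fixed flat of rank $j$, and so contributes at most $1-\eps/2$. The piece therefore contributes at most $2n/(\eps j)$, and the total is at most $\sum_k(2n/\eps)^k/k!$.
\end{proof}

Hence we can normalize $W$ to a probability distribution $\pi$.

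Next we describe how to insert an item $i$ into a queue $\omega$. Let $\ell\in\{0,\dots,|\omega|\}$ be the largest index such that $c_1,\dots,c_\ell$ do not span $i$. If $\ell<|\omega|$, we call $d\coloneqq c_{\ell+1}$ the \emph{displaced} item; it may equal $i$. If $\ell=|\omega|$, nothing is displaced, and $B(\omega)\setminus d$ means $B(\omega)$. For $0\le k\le\ell$, let $\omega^k$ be $\omega$ with $i$ inserted after position $k$, and let
\[
\kappa(k)\quad\coloneqq\quad\frac1{r_k+1}\prod_{j=k+1}^{\ell}\frac{r_j}{r_j+1}\enspace.
\]

\begin{lemma}\label{lem:insert}
Fix $i\in U$. The map $(\omega,k)\mapsto\omega^k$ is a bijection onto the queues in which $i$ is served. Moreover,
\[
\sum_{k=0}^{\ell}\kappa(k)=1,\qquad W(\omega^k)=z_i\,\kappa(k)\,W(\omega),\qquad B(\omega^k)\setminus i=B(\omega)\setminus d\enspace.
\]
\end{lemma}

\begin{proof}
A copy of $i$ inserted after position $k$ is served exactly when $k\le\ell$. The inverse map deletes the unique served copy of $i$.

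Put $P_k\coloneqq\prod_{j=k}^{\ell}\frac{r_j}{r_j+1}$. Then $\kappa(k)=P_{k+1}-P_k$, $P_0=0$, and $P_{\ell+1}=1$. This gives the first identity.

The prefix ending at the inserted letter has rank $r_k+1$. The rank at an old position $j$ rises by one if $k<j\le\ell$, and is otherwise unchanged. This gives the second identity. It also shows that only the old position $\ell+1$, if it exists, can change status. That position is served in $\omega$, since it brings $i$ into the span. Thus $r_{\ell+1}=r_\ell+1$, and it is not served in $\omega^k$. This gives the third identity.
\end{proof}

\section{Online Contention Resolution with Submodular Dominance}\label{sec:ocrs}

We now prove Theorem~\ref{thm:ocrs}. Discard the items with $q_i=0$ and set $z\coloneqq(1-\eps)q/b$. A \emph{state} is a pair $(\omega,S)$ with $S\subseteq B(\omega)$. Let
\[
\nu(\omega,S)\quad\coloneqq\quad\pi(\omega)\cdot\frac{b^{|S|}}{(1+b)^{|B(\omega)|}}\enspace.
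\]
That is, we draw $\omega\sim\pi$ and put each served item in $S$ independently with probability $\frac b{1+b}$.

\medskip\noindent
\textbf{The Scheme.} Draw $(\omega,S)\sim\nu$. When item $i$ arrives:
\begin{enumerate}
\item If $i\in S$ and $i$ is inactive, remove $i$ from $S$ and delete its served copy from $\omega$.
\item If $i\notin S$ and $i$ is active, let $d$ be the item that $i$ would displace, and let
\[
\theta\quad\coloneqq\quad(1-\eps)(1-q_i)\cdot
\begin{cases}
0&\text{if $d$ exists and $d\in S$,}\\
1&\text{if $d$ exists and $d\notin S$,}\\
1/(1+b)&\text{if nothing is displaced.}
\end{cases}
\]
With probability $\theta$, draw $k\sim\kappa$ and move to $(\omega^k,S\cup i)$.
\item Accept $i$ if and only if $i$ is now in $S$.
\end{enumerate}

By Lemma~\ref{lem:insert}, both moves preserve $S\subseteq B(\omega)$. The step for $i$ changes the membership of no other item in $S$, and it ends with $i\in S$ only if $i$ is active. So the scheme is feasible from any initial state, and its accepted set is the final $S$.

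\begin{claim}\label{claim:balance}
The step for each item $i$ preserves $\nu$.
\end{claim}

\begin{proof}
Whether $i$ is active is independent of the current state. By Lemma~\ref{lem:insert}, each state with $i\in S$ can be written uniquely as $(\omega^k,S_0\cup i)$ with $S_0\subseteq B(\omega)\setminus d$. Every move goes between such a state and the corresponding $(\omega,S_0)$. The ratio $\nu(\omega^k,S_0\cup i)/\nu(\omega,S_0)$ equals $bz_i\kappa(k)=(1-\eps)q_i\kappa(k)$ if $d$ exists. Otherwise it is smaller by a factor $1+b$. In both cases,
\begin{equation}\label{eq:balance}
\nu(\omega,S_0)\cdot q_i\,\theta\,\kappa(k)\quad=\quad\nu(\omega^k,S_0\cup i)\cdot(1-q_i)\enspace.
\end{equation}
This is detailed balance.
\end{proof}

\begin{claim}\label{claim:wnr}
Under $\nu$, the set $S$ is WNR with marginals $\frac{1-\eps}{1+b}\cdot q$.
\end{claim}

\begin{proof}
Write $B=B(\omega)$. Summing the second identity of Lemma~\ref{lem:insert} gives $\Pr[i\in B]=z_i$, and hence the marginals of $S$. The same identity shows that $\pi$ conditioned on $i\in B$ is the distribution of $\omega^k$ for $\omega\sim\pi$ and $k\sim\kappa$. By the third identity, $B(\omega^k)\setminus i\subseteq B(\omega)\setminus i$.

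Given a monotone $h$, let $\tilde h(X)$ be its expectation on the random subset of $X$ that keeps each item independently with probability $\frac b{1+b}$. This function is monotone, so
\[
\E[h(S\setminus i)\mid i\in S]=\E[\tilde h(B\setminus i)\mid i\in B]\le\E[\tilde h(B\setminus i)]=\E[h(S\setminus i)]\enspace.\qedhere
\]
\end{proof}

The two claims prove the first part of Theorem~\ref{thm:ocrs}. Each step takes time polynomial in $n$ and $|\omega|$. The second part therefore follows from the next lemma, proved in Appendix~\ref{app:sample}.

\begin{lemma}\label{lem:sample}
We can sample within total variation distance $\eta$ of $\pi$ in expected time $\mathrm{poly}(n,1/\eps,\log(1/\eta))$.
\end{lemma}

\section{Applications to Submodular Prophet Inequalities}\label{sec:spi}

Let $R$ be the set of realized elements, let $O\subseteq R$ be the prophet's set, and let $x^*\in\calQ$ be the marginals of $O$. We measure additive errors against
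\[
L\quad\coloneqq\quad f(\emptyset)+\sum_{a\in E}p_af(\{a\})\quad\le\quad(m+1)\cdot\OPT\enspace.
\]
The inequality holds because each summand is at most $\OPT$. We may assume $L>0$. We also use the following standard fact.

\begin{proposition}[\cite{FMV11}]\label{prop:thin}
Let $h$ be submodular, and let $X'$ keep each element of a set $X$ independently with probability $\lambda$. Then $\E[h(X')]\ge(1-\lambda)h(\emptyset)+\lambda h(X)$.
\end{proposition}

\subsection{Core Approach: Rounding Online}

For $0\le y\le p$, let $\Pi(y)$ be the random set that, independently for each item $i$, contains at most one element of $E_i$, and contains $a$ with probability $y_a$. This is the \emph{product of singletons} distribution of~\cite{QS22}, where it is shown that $\E[f(\Pi(y))]\ge F(y)$.

\begin{lemma}\label{lem:round}
Let $s,\eps\in(0,1)$. Suppose that $0\le y\le(1-s)p$ and $(y(E_i))_{i\in U}\in s\cdot\calP$. Then an efficient online algorithm obtains
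\[
\E[f(T)]\quad\ge\quad(1-\eps)\E[f(\Pi(y))]-\eps\cdot\OPT\enspace.
\]
\end{lemma}

\begin{proof}
When item $i$ realizes $a$, declare $i$ active with probability $\frac{y_a}{(1-s)p_a}$. Items are then active independently with probabilities $q_i=y(E_i)/(1-s)$. We run Theorem~\ref{thm:ocrs} with $b=s/(1-s)$. The accepted set of items $S$ is WNR with marginals $(1-\eps)y(E_i)$.

As in~\cite{QS22}, we now condition on the identity of each item's element. For each item with $q_i>0$, draw $a_i\in E_i$ with probability $y_{a_i}/y(E_i)$, independently of everything else. We may regard $a_i$ as the realization of $i$ whenever $i$ is active. Then $T=\{a_i:i\in S\}$, and $S$ is independent of $(a_i)$. For fixed $(a_i)$, the map $S\mapsto f(\{a_i:i\in S\})$ is submodular. Applying Proposition~\ref{prop:QS} and averaging over $(a_i)$ gives $\E[f(T)]\ge\E[f(\Pi((1-\eps)y))]$. By Proposition~\ref{prop:thin}, this is at least $(1-\eps)\E[f(\Pi(y))]$.

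Finally, $0\le f\le L/\min_ap_a$ by subadditivity. Taking $\eta=\eps\min_ap_a/(m+1)$ in the efficient implementation loses at most $\eps\cdot\OPT$.
\end{proof}

With $s=1/2$, the lemma rounds any $y\in\calQ/2$. Together with Measured Continuous Greedy, this gives the second part of Theorem~\ref{thm:alg}; see Appendix~\ref{app:general}. For the rest of this section, $f$ is monotone.

\subsection{Scarce Elements and a New Bound on the Prophet}

Fix $s\coloneqq0.568$. Given $x\in\calQ$, we will round the coordinatewise minimum
\[
y(x)\quad\coloneqq\quad\min\{s\,x,\;(1-s)\,p\}\enspace,
\]
which satisfies the hypotheses of Lemma~\ref{lem:round}. Let $D\coloneqq\{a:s\,x_a>(1-s)p_a\}$ be the set of \emph{scarce} elements. Let $\bar x$ be $x$ with its coordinates in $D$ set to zero. Thus $y(x)=s\bar x+(1-s)p\mathbf 1_D$.

For $v\in\R^E_{\ge0}$, let $G(v)$ contain each $a$ independently with probability $1-e^{-v_a}$. Let $R_1,R_2,\dots$ be copies of $R\cap D$. We take all of these sets independent of each other and of $(R,O)$. For $k=0,1,2,\dots$ and $t\ge0$, define
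\[
X_k(t)\coloneqq G(t\bar x)\cup R_1\cup\dots\cup R_k\qquad\text{and}\qquad\varphi_k(t)\coloneqq\E[f(X_k(t))]\enspace.
\]
Also let $w^{k,t}_a\coloneqq\E[f(a\mid X_k(t))]$ for $a\notin D$, and $w^{k,t}_a\coloneqq0$ for $a\in D$.

\begin{lemma}\label{lem:phi}
For every $x\in\calQ$, $k\ge0$, and $t\ge0$:
\begin{enumerate}
\item[(a)] $\varphi_k$ is smooth, non-decreasing, and concave, and $\varphi_k'(t)=\langle w^{k,t},x\rangle$.
\item[(b)] $\varphi_k(t)+\varphi_{k+2}(t)\le2\varphi_{k+1}(t)$.
\item[(c)] $\E[f(\Pi(y(x)))]\ge s\,\varphi_0(s)+(1-s)\,\varphi_1(s)$.
\item[(d)] $\OPT\le\varphi_{k+1}(t)+\langle w^{k,t},x^*\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every set function $h$ satisfies $\frac{\partial}{\partial v_a}\E[h(G(v))]=\E[h(a\mid G(v))]$. This gives the formula for $\varphi_k'$. The set $X_k(t)$ grows stochastically with $t$, and $f$ is monotone and submodular. So $w^{k,t}$ is non-negative and non-increasing in $t$.

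(b) We have $\varphi_{k+1}(t)-\varphi_k(t)=\E[f(R\cap D\mid X_k(t))]$, which is non-increasing in $k$.

(c) Let $R_1'$ keep each element of $R_1$ independently with probability $1-s$, and let $Y\coloneqq G(s\bar x)\cup R_1'$. Proposition~\ref{prop:thin} gives $\E[f(Y)]\ge s\varphi_0(s)+(1-s)\varphi_1(s)$. The sets $Y\cap E_i$ are independent, and $\Pr[a\in Y]\le y(x)_a$. For any fixed set $Z$,
\[
\E[f(Y\cap E_i\mid Z)]\quad\le\quad\sum_{a\in E_i}y(x)_a\,f(a\mid Z)\quad=\quad\E[f(\Pi(y(x))\cap E_i\mid Z)]\enspace.
\]
So replacing $Y$ by $\Pi(y(x))$, one item at a time, never lowers the expectation.

(d) Write $X=X_k(t)$. Since $O\cap D\subseteq R\cap D$, monotonicity and submodularity give
\[
f(O)\quad\le\quad f\big(X\cup(R\cap D)\cup(O\setminus D)\big)\quad\le\quad f\big(X\cup(R\cap D)\big)+\sum_{a\in O\setminus D}f(a\mid X)\enspace.
\]
Now take expectations. The set $X\cup(R\cap D)$ is distributed as $X_{k+1}(t)$, and $O$ is independent of $X$.
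\end{proof}

Part (d) is our replacement for the concave closure. It leads us to score a fractional solution by
\[
\Lambda(x)\quad\coloneqq\quad\min\big\{\varphi_{k+1}(t)+\varphi_k'(t)\;:\;k\in\{0,1,2\},\;t\in[0,4]\big\}\quad\ge\quad0\enspace.
\]
Parts (a) and (d) show that $\Lambda(x^*)\ge\OPT$. It remains to show that a high score implies a high value, and that a high score can be found efficiently.

\subsection{Analysis of the Differential Inequalities}

\begin{lemma}\label{lem:ode}
For every $x\in\calQ$, we have $\E[f(\Pi(y(x)))]\ge0.4005\cdot\Lambda(x)$.
\end{lemma}

The idea is as follows. If $\varphi_1$ is small at $s$, it is also small on $[0,s]$, which forces $\varphi_0$ to rise quickly there. This alone is not enough. We use the inequalities at later times to show that $\varphi_1$ is still rising at $s$. It is then smaller still on $[0,s]$, and $\varphi_0$ rises faster.

\begin{proof}
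We may scale $f$ so that $\Lambda(x)=1$. Let $u_k\coloneqq1-\varphi_k$. These functions are convex and non-increasing, and $u_0(0)\le1$. The definition of $\Lambda$ and Lemma~\ref{lem:phi}(b) give
\begin{equation}\label{eq:system}
-u_k'\ge u_{k+1}\qquad\text{and}\qquad u_{k+2}\ge2u_{k+1}-u_k\qquad\text{on $[0,4]$, for $k=0,1,2$}\enspace.
\end{equation}
By Lemma~\ref{lem:phi}(c), it suffices to show that $s\,u_0(s)+(1-s)\,u_1(s)\le0.5995$.

\medskip\noindent\emph{Step 1: the slope of $u_2$.}
Let $A,B,C$ be the values of $u_0,u_1,u_2$ at $s+1$, and let $\gamma\coloneqq-u_2'(s+1)$. Convexity gives
\begin{equation}\label{eq:tangent2}
u_2(t)\quad\ge\quad C-\gamma\,(t-s-1)\enspace.
\end{equation}
In particular, $u_2(s+3)\ge C-2\gamma$. Integrating $-u_1'\ge u_2$ over $[s+1,s+3]$ gives $u_1(s+3)\le B-2C+2\gamma$. By convexity and~\eqref{eq:system},
\[
\gamma\;\ge\;-u_2'(s+3)\;\ge\;u_3(s+3)\;\ge\;2u_2(s+3)-u_1(s+3)\;\ge\;4C-B-6\gamma\enspace.
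\]
Hence $7\gamma\ge4C-B$.

\medskip\noindent\emph{Step 2: the slope of $u_1$.}
Let $\beta\coloneqq u_1(s)$ and $\mu\coloneqq-u_1'(s)\ge0$. By~\eqref{eq:system} and~\eqref{eq:tangent2}, $\mu\ge u_2(s)\ge C+\gamma$. Using Step 1 and then $C\ge2B-A$, we get
\begin{equation}\label{eq:mu}
7\mu\quad\ge\quad11C-B\quad\ge\quad21B-11A\enspace.
\end{equation}

\noindent\emph{Step 3: the value at $s$.}
Convexity gives $u_1(t)\ge\beta-\mu(t-s)$. Evaluating this at $s+1$, and integrating $-u_0'\ge u_1$ over $[0,s]$ and over $[s,s+1]$, we obtain
\[
B\ge\beta-\mu,\qquad u_0(s)\le1-s\beta-\tfrac{s^2}2\mu,\qquad A\le u_0(s)-\beta+\tfrac12\mu\enspace.
\]
Substituting the first and third bounds into~\eqref{eq:mu} gives $67\mu\ge64\beta-22u_0(s)$. The second bound then gives
\[
(64+22s)\,\beta\quad\le\quad22+(67-11s^2)\,\mu\enspace.
\]
For $s=0.568$, this reads $76.496\,\beta\le22+63.451136\,\mu$, so $\beta\le0.2876+0.83\mu$. Also $1-s-s^2=0.109376$ and $s^3/2>0.0916$. Therefore
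\begin{align*}
s\,u_0(s)+(1-s)\,u_1(s)\quad&\le\quad s+(1-s-s^2)\,\beta-\tfrac{s^3}2\,\mu\\
&\le\quad0.568+0.0315+(0.0908-0.0916)\,\mu\quad\le\quad0.5995\enspace.\qedhere
\end{align*}
\end{proof}

\subsection{Computing the Fractional Solution}

Rounding $y(x^*)$ already gives a $2/5$ SPI, but we cannot compute $x^*$ efficiently. The score $\Lambda$ need not be concave or even continuous. However, if $(k,t)$ attains the minimum in $\Lambda(x)$, then Lemma~\ref{lem:phi} gives
\[
\OPT-\Lambda(x)\quad\le\quad\langle w^{k,t},x^*-x\rangle\enspace.
\]
This is all that the analysis of online gradient ascent~\cite{Zin03} requires. We prove the following routine sampling bound in Appendix~\ref{app:estimate}.

\begin{lemma}\label{lem:estimate}
Given $x\in\calQ$ and $\delta,\eta>0$, we can find $k\in\{0,1,2\}$, $t\in[0,4]$, and a vector $\hat w$ with $0\le\hat w_a\le f(\{a\})$ in time $\mathrm{poly}(n,m,1/\delta,\log(1/\eta))$, such that with probability at least $1-\eta$,
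\[
\varphi_{k+1}(t)+\varphi_k'(t)\le\Lambda(x)+\delta L\qquad\text{and}\qquad\sum_ap_a\,|\hat w_a-w^{k,t}_a|\le\delta L\enspace.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg} for monotone $f$]
Set $\eps=10^{-4}$, $\delta=\frac{\eps}{3(m+1)}$, $J=\lceil m/\delta^2\rceil$, and $\lambda=\sqrt{m/J}/L$. We use the coordinates $\xi_a=x_a/p_a$, in which $\calQ$ lies in the unit cube.

Start from $x^1=0$. In round $j=1,\dots,J$, apply Lemma~\ref{lem:estimate} to $x^j$ with $\eta=\eps/J$ to obtain $\hat w^j$. Let $g^j\coloneqq(p_a\hat w^j_a)_{a\in E}$, and let $\xi^{j+1}$ be the Euclidean projection of $\xi^j+\lambda g^j$ onto the rescaled $\calQ$. This projection minimizes a separable convex quadratic over a polymatroid, which can be done efficiently~\cite{Fuj05}.

Projection does not increase the distance to $\xi^*$, and $\|g^j\|_2\le L$. Hence
\[
\|\xi^{j+1}-\xi^*\|_2^2\quad\le\quad\|\xi^j-\xi^*\|_2^2-2\lambda\langle\hat w^j,x^*-x^j\rangle+\lambda^2L^2\enspace.
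\]
Summing over $j$ gives
\[
\frac1J\sum_{j=1}^J\langle\hat w^j,x^*-x^j\rangle\quad\le\quad\frac m{2\lambda J}+\frac{\lambda L^2}2\quad\le\quad\delta L\enspace.
\]
With probability at least $1-\eps$, all estimates succeed. In that case, Lemma~\ref{lem:phi}(a),(d) and $|x^*_a-x^j_a|\le p_a$ give
\[
\OPT\quad\le\quad\Lambda(x^j)+2\delta L+\langle\hat w^j,x^*-x^j\rangle
\]
for every $j$. So the average of $\Lambda(x^j)$ is at least $\OPT-3\delta L\ge(1-\eps)\OPT$.

Choose $j$ uniformly at random, and round $y(x^j)$ with Lemma~\ref{lem:round}. By Lemma~\ref{lem:ode},
\[
\E[f(T)]\quad\ge\quad\big(0.4005\,(1-\eps)^3-\eps\big)\cdot\OPT\quad\ge\quad\tfrac25\cdot\OPT\enspace.\qedhere
\]
\end{proof}

\section{Upper Bounds}\label{sec:hard}

In both constructions, $h$ is a large integer and $K\coloneqq h^2$. The items are divided into $K$ \emph{blocks}, and the matroid allows one item from each block. All asymptotics are as $h\to\infty$.

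\subsection{Submodular Objectives are Harder than Linear Ones}

We now prove Theorem~\ref{thm:hard}. Every item has one possible element, so we identify items with elements.

A \emph{group} is a pair $g=(J_g,j)$, where $J_g\subseteq[K]$ has size at most $h$ and $j\in[K^{3K+1}]$. We call $J_g$ the \emph{label} of $g$. Each group has one \emph{early} element in each block, realized with probability $K^{-3}$. Each block $i$ also has one \emph{late} element $\ell_i$, realized with probability $h/K$. All early elements arrive before all late ones, in any fixed order.

For $\alpha\in[0,1)$ and a set $S$ of elements, let $S_g$ be the set of elements of $S$ in group $g$. Put $v_g\coloneqq1-\alpha|S_g|/K\in(0,1]$, and define
\[
H_\alpha(S)\quad\coloneqq\quad\prod_gv_g\;-\;\frac{1-\alpha}h\sum_{i\,:\,\ell_i\in S}\;\prod_{g\,:\,i\notin J_g}v_g\enspace.
\]
So an early element reduces the value of $\ell_i$ unless the label of its group contains $i$. Writing $H_\alpha^+=\max(H_\alpha,0)$, our objective is
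\[
f(S)\quad\coloneqq\quad1-\int_0^1H_\alpha^+(S)\,\frac{e^\alpha}{e-1}\,d\alpha\enspace.
\]

\begin{claim}
The function $f$ is monotone and submodular, with values in $[0,1]$.
\end{claim}

\begin{proof}
Fix $\alpha$ and drop it from the notation. We have
\[
H^+(S)\quad=\quad\prod_gv_g\cdot\Big(1-\frac{1-\alpha}h\sum_{i\,:\,\ell_i\in S}\;\prod_{g\,:\,i\in J_g}v_g^{-1}\Big)^+\enspace.
\]
Both factors lie in $[0,1]$ and are non-increasing in $S$, so the same holds for $H^+$. It remains to show that for distinct $a,a'\notin S$,
\[
H^+(S)+H^+(S\cup a\cup a')\quad\ge\quad H^+(S\cup a)+H^+(S\cup a')\enspace.
\]
If a term on the right is zero, this holds because $H^+$ is non-increasing. Otherwise $H$ is positive at $S$, $S\cup a$, and $S\cup a'$. It is then enough to show that
\[
\Delta\quad\coloneqq\quad H(S)+H(S\cup a\cup a')-H(S\cup a)-H(S\cup a')\quad\ge\quad0\enspace.
\]
The function $H$ is affine in each $v_g$, and jointly affine in the indicators of the late elements. There are three cases.
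\begin{itemize}
\item If $a$ and $a'$ are in the same group, or both are late, then $\Delta=0$.
\item Suppose $a$ is early and $a'=\ell_i$. Adding $a'$ changes $H$ by $-\frac{1-\alpha}h\prod_{g:i\notin J_g}v_g$. Adding $a$ first can only raise this quantity, so $\Delta\ge0$.
\item Suppose $a$ and $a'$ are in different groups $g$ and $g'$. Then $\Delta$ equals $\frac{(\alpha/K)^2}{v_gv_{g'}}$ times the sum of those terms of $H(S)$ that contain both $v_g$ and $v_{g'}$. The omitted terms are negative, so this sum is at least $H(S)>0$.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{claim:prophet}
$\OPT\ge1-o(1)$.
\end{claim}

\begin{proof}
Let $J$ be the set of blocks whose late element is realized, keeping only the first $h$ if there are more. The number of realized late elements has mean $h$ and variance at most $h$, so $\E|J|\ge h-\sqrt h$.

Each of the $K^{3K+1}$ groups with label $J$ is fully realized with probability $K^{-3K}$, independently. So some such group $g$ is fully realized with probability at least $1-e^{-K}$. The prophet then takes $\ell_i$ for $i\in J$, and the element of $g$ in every other block. For this set $S$,
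\[
H_\alpha(S)\quad=\quad\alpha\cdot\frac{|J|}K+(1-\alpha)\Big(1-\frac{|J|}h\Big)\enspace.
\]
This is non-negative, and its expectation is at most $1/h+1/\sqrt h$.
\end{proof}

\begin{claim}\label{claim:online}
Every online algorithm has $\E[f(T)]\le\frac{e-2}{e-1}+o(1)$.
\end{claim}

\begin{proof}
When the algorithm accepts an early element, the later members of its group are independent of the history. Some such member is realized with probability at most $K\cdot K^{-3}$. There are at most $K$ acceptances. So, except with probability $1/K$, all accepted early elements lie in different groups.

Condition on such an outcome of the early phase, with $k=\sigma K$ accepted elements. Let $k_i$ be the number of their groups whose label contains $i$, so that $\sum_ik_i\le Kh$. Put $v\coloneqq1-\alpha/K$. A late element can be accepted only if it is realized and lies in one of the $K-k$ free blocks. Also $v^{k-k_i}-v^k\le1-v^{k_i}\le k_i/K$. Therefore
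\begin{align*}
\E[H_\alpha^+(T)]\quad\ge\quad\E[H_\alpha(T)]\quad&\ge\quad v^k-\frac{1-\alpha}K\sum_{i\text{ free}}v^{k-k_i}\\
&\ge\quad v^k\big(1-(1-\alpha)(1-\sigma)\big)-\frac hK\\
&=\quad e^{-\alpha\sigma}\big(\sigma+\alpha(1-\sigma)\big)-o(1)\enspace,
\end{align*}
uniformly in $\alpha$ and $\sigma$. The density of $\alpha$ was chosen to make the integral independent of $\sigma$:
\[
\int_0^1e^{\alpha(1-\sigma)}\big(\sigma+\alpha(1-\sigma)\big)\,d\alpha\quad=\quad\Big[(\alpha-1)\,e^{\alpha(1-\sigma)}\Big]_{\alpha=0}^{1}\quad=\quad1\enspace.
\]
Hence $\E[f(T)]\le1-\frac1{e-1}+o(1)$.
\end{proof}

Claims~\ref{claim:prophet} and~\ref{claim:online} prove Theorem~\ref{thm:hard}.

\subsection{The Concave Closure is Not Sufficient}

\begin{proof}[Proof of Proposition~\ref{prop:exante}]
Each block has one early item and one late item, and all early items arrive first. Each item has one possible element of each of $K^3$ colors. An early item realizes a uniformly random color. A late item does so with probability $h/K$, and otherwise realizes nothing. If $S$ has $n_j$ early and $n_j'$ late elements of color $j$, let
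\[
f(S)\quad\coloneqq\quad2-\prod_j\Big(1-\frac{n_j}K\Big)-\prod_j\Big(1-\frac{n_j'}h\Big)^+\enspace.
\]
A product of non-negative, non-increasing, supermodular functions has the same three properties. So $f$ is monotone and submodular.

Choose a color and a set of $h$ blocks uniformly at random. Take the late elements of this color in the chosen blocks, and its early elements in all other blocks. This random set has marginals in $\calQ$ and value $2-h/K$. Thus $\OPT^+\ge2-o(1)$.

With probability $1-O(1/K)$, all realized elements have different colors. Up to an error $o(1)$ in expectation, we may therefore value $k$ early and $k'$ late elements at $2-(1-1/K)^k-(1-1/h)^{k'}$. Given the early phase, $k'$ is at most a binomial variable with parameters $K-k$ and $h/K$. So the expected value is at most
\[
2-\Big(1-\frac1K\Big)^k-\Big(1-\frac1K\Big)^{K-k}\quad\le\quad2-2\Big(1-\frac1K\Big)^{K/2}\quad=\quad2(1-e^{-1/2})+o(1)\enspace.\qedhere
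\]
\end{proof}

\section{Conclusion and Open Questions}

We showed that the optimal monotone SPI over matroids lies between $2/5$ and $\frac{e-2}{e-1}$, and that the lower end is attained efficiently. The constant is thus strictly below the $1/2$ of linear objectives. It is also strictly above the best ratio against the concave closure, whereas for linear objectives the relaxation and the prophet give the same constant~\cite{LS18}.

\medskip\noindent
\textbf{The Exact Constant.}
We have not determined the optimal constant, and we do not claim that either bound is tight. Our algorithm uses one value of $s$ for the whole matroid and ignores the arrival order. Relaxing either restriction might help. The gap for non-monotone objectives is wider.

\medskip\noindent
\textbf{Almighty Adversaries.}
Our OCRS needs the arrival order to be independent of its state. Against an almighty adversary, we improve only the upper bound. Is that adversary strictly stronger for submodular objectives?

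\medskip\noindent
\textbf{Other Set Systems.}
Lemmas~\ref{lem:phi} and~\ref{lem:ode} do not use the matroid. It would be useful to know at what scale matchings and matroid intersections admit online rounding with Submodular Dominance.

\appendix
\section{Missing Proofs}

\subsection{Sampling the Queue}\label{app:sample}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Assume $\eta<1$. The empty word has weight $1$. So by Claim~\ref{claim:length}, there is an integer $N=\mathrm{poly}(n,1/\eps,\log(1/\eta))$ with $\Pr_\pi[|\omega|>N]\le\eta/2$. Let $\gamma\coloneqq1/N^2$, and consider the following continuous-time chain. Each letter $i$ is appended at rate $z_i$. Each served position is deleted at rate $1$. In addition, every position is deleted at rate $\gamma$.

\medskip\noindent\emph{Stationary distribution.}
Let $\rho_j\coloneqq r_j+\gamma j$ and $W_\gamma(\omega)\coloneqq\prod_jz_{c_j}/\rho_j\le W(\omega)$. Under $W_\gamma$, the flow out of $\omega$ by deletions is $\rho_{|\omega|}W_\gamma(\omega)$, which equals the flow into $\omega$ by an arrival. Now fix $i$, and let $\rho_j^+$ be the rank of $\{c_1,\dots,c_j,i\}$ plus $\gamma(j+1)$. The flow into $\omega$ by deletion of a copy of $i$ is
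\[
z_iW_\gamma(\omega)\sum_{k=0}^{|\omega|}\frac{\rho_k^+-\rho_k}{\rho_k^+}\prod_{j>k}\frac{\rho_j}{\rho_j^+}\quad=\quad z_iW_\gamma(\omega)\enspace,
\]
since the sum telescopes and $\rho_0=0$. This equals the flow out of $\omega$ by an arrival of $i$. So the normalization $\pi_\gamma$ of $W_\gamma$ is stationary.

\medskip\noindent\emph{Mixing.}
Suppose $\omega'$ is $\omega$ with one extra letter inserted. If the extra letter is not served, all common positions have the same status in both words. If it is served, the proof of Lemma~\ref{lem:insert} shows that the only possible exception is the displaced position, which is served in $\omega$ alone.

Couple the two chains by sharing all arrivals and all common deletion clocks. If the extra letter is served and displaces a position, let these two share their rate-$1$ clock. When this clock rings, $\omega'$ becomes $\omega$ and $\omega$ loses a letter. Thus the words always differ by one letter until they meet, and they meet at rate at least $\gamma$.

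By the triangle inequality, the chain started from the empty word is within distance $\E_{\pi_\gamma}[|\omega|]\cdot e^{-\gamma t}$ of $\pi_\gamma$ at time $t$. Claim~\ref{claim:length} and Jensen's inequality give $\E_{\pi_\gamma}[|\omega|]\le8n/\eps^2$. The expected number of transitions by time $t$ is at most $2nt$. So we can sample within distance $\eta'$ of $\pi_\gamma$ in expected time $\mathrm{poly}(n,1/\eps,N,\log(1/\eta'))$.

\medskip\noindent\emph{From $\pi_\gamma$ to $\pi$.}
If $|\omega|\le N$, then $W(\omega)/W_\gamma(\omega)\le e^{\gamma N^2}<3$. Draw $\omega\sim\pi_\gamma$. Discard it if $|\omega|>N$, and otherwise keep it with probability $W(\omega)/(3W_\gamma(\omega))$. A trial succeeds with probability at least $1/6$. A kept sample is distributed as $\pi$ conditioned on $|\omega|\le N$. We repeat until success, using the approximate sampler with $\eta'$ a sufficiently small constant multiple of $\eta$.
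\end{proof}

\subsection{Estimating the Score}\label{app:estimate}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Let $k\le3$ and $t\le4$. Each $p_aw_a^{k,t}$ is the expectation of a variable in $[0,p_af(\{a\})]\subseteq[0,L]$ that we can sample. Since $x\le p$, estimates of these quantities also give an estimate of $\varphi_k'(t)=\langle w^{k,t},x\rangle$.

Next, $X_k(t)$ is a union of at most $m+3n$ independent random sets $Y_1,Y_2,\dots$, each of size at most one, with $\Pr[Y_j=\{a\}]\le4p_a$. Thus
\[
\varphi_k(t)\quad=\quad f(\emptyset)+\sum_j\E\Big[\sum_a\Pr[Y_j=\{a\}]\cdot f(a\mid Y_1\cup\dots\cup Y_{j-1})\Big]\enspace,
\]
and each variable in brackets lies in $[0,4L]$.

Finally, $|\varphi_k'|\le L$ and $|\varphi_k''|\le mL$. So it suffices to minimize over a grid of $O(m/\delta)$ values of $t$. Hoeffding's inequality and a union bound complete the proof.
\end{proof}

\subsection{General Submodular Functions}\label{app:general}

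We use Measured Continuous Greedy~\cite{FNS11}, which Chekuri and Livanos~\cite{CL21} analyzed against a random comparison set. We include the argument for completeness. It relies on the following fact from~\cite{BFNS14}: if $h$ is non-negative and submodular, and a random set $S$ contains each element with probability at most $\lambda$, then $\E[h(S)]\ge(1-\lambda)h(\emptyset)$.

\begin{proof}[Proof of Theorem~\ref{thm:alg} for general $f$]
On the box $0\le y\le p$, we have $0\le F(y)\le L$. By multilinearity, $p_ap_{a'}|\partial_a\partial_{a'}F|\le2L$ there.

We can also estimate $F$ on this box to within any inverse polynomial multiple of $L$. Sort the elements by non-increasing $f(\{a\})$, and split the expectation according to the first element of the random set. If that element is $a$, the set has value at most $mf(\{a\})$. This event has a known probability, which is at most $p_a$. So each term is the expectation of a variable in $[0,mL]$ that we can sample. Since $p_a\partial_aF(y)$ is a difference of two values of $F$ on the box, we can estimate it as well.

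Let $N$ be a large integer, $\delta\coloneqq\frac1{2N}$, and $y^0\coloneqq0$. Given $y^j$, let $S$ be drawn from the product distribution with marginals $y^j$, independently of $O$. Put $w_a\coloneqq\E[f(a\mid S)]=(1-y_a^j)\partial_aF(y^j)$. With high probability, we can find $v\in\calQ$ that maximizes $\langle w,v\rangle$ up to an error $2\delta L$. Set
\[
y^{j+1}_a\quad\coloneqq\quad y^j_a+\delta\,(1-y^j_a)\,v_a\enspace.
\]
Then $y^j\in j\delta\cdot\calQ$ and $y^j_a\le1-(1-\delta)^j$. By submodularity and the fact above,
\[
\langle w,x^*\rangle\quad\ge\quad\E[f(O\cup S)]-F(y^j)\quad\ge\quad(1-\delta)^j\OPT-F(y^j)\enspace.
\]
Taylor's theorem now gives $F(y^{j+1})\ge(1-\delta)F(y^j)+\delta(1-\delta)^j\OPT-3\delta^2m^2L$. By induction,
\[
F(y^N)\quad\ge\quad N\delta(1-\delta)^{N-1}\OPT-3N\delta^2m^2L\quad\ge\quad\frac{\OPT}{2\sqrt e}-2\delta m^2L\enspace.
\]
For a suitable $N=O(m^3/\eps)$, the last term is at most $\eps\cdot\OPT$. We round $y^N\in\calQ/2$ using Lemma~\ref{lem:round} with $s=1/2$. Since $\E[f(\Pi(y^N))]\ge F(y^N)$, the result follows after rescaling $\eps$.
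\end{proof}

\end{document}
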